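\documentclass{amsart}
\usepackage{amssymb,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\QHD{$\mathbb Q$HD }
\def\ABC{\mathcal A,\mathcal B,\mathcal C}

\title{Graphs with several nodes admitting a symplectic \QHD filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the link of a surface singularity has no symplectic rational homology disk ($\mathbb Q$HD) filling if its resolution graph has at least two nodes, all framed at most $-3$. This completes the classification of minimal rational graphs with such a filling. For an arbitrary rational graph with several nodes, a filling forces the graph into one of six explicit two-parameter families or into one residual class. We construct Stein \QHD fillings for all six families, five of which are new, and for infinitely many graphs of the residual class.
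\end{abstract}
\maketitle

\section{Introduction}
A smoothing of a normal surface singularity gives a Stein filling of the canonical contact structure on its link. The simplest fillings are the rational homology disks, which are the pieces used in symplectic rational blowdowns. Wahl conjectured that every singularity with a \QHD smoothing belongs to a known list of weighted homogeneous examples. Beke \cite{Be} proved this for graphs with at most three nodes, or four trivalent ones, when every node is \emph{large}, that is, its framing plus its degree is at most $-2$. The whole conjecture has since been proved by Beke--Park--Shin--Stipsicz \cite{BPSS} and by Park--Shin \cite{PSh}.

These two proofs are analytic and do not obstruct symplectic fillings. In fact, Beke--Plamenevskaya--Starkston \cite{BPS} found graphs with two nodes which have Stein \QHD fillings. Beke's theorem does obstruct symplectic fillings, through \cite{PS}. Our first result removes its bound on the number of nodes and replaces largeness by the optimal bound on the framings.

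\begin{theorem}\label{thm:main}
Let $\Gamma$ be a minimal good resolution graph in which every node has framing at most $-3$. Then $\Gamma$ admits a symplectic \QHD filling if and only if some singularity with graph $\Gamma$ admits a \QHD smoothing. In particular, there is no such filling if $\Gamma$ has at least two nodes.
\end{theorem}

The hypothesis holds for all minimal rational graphs. It cannot be weakened to allow a single node framed $-2$, because of \cite{BPS}.

To describe what happens when such nodes are present, let $(a,b,c)$ be an ordering of $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, and let $k=3,2,1$ respectively. Figure~\ref{fig:H} defines graphs $H(a,b,c;p,q)$, which form six two-parameter families, and graphs $H'(r)$. The families $\ABC$ of Stipsicz--Szab\'o--Wahl \cite{SSW} are built by sequences of blowups, which we call presentations. In Section~\ref{sec:prelim} we attach an integer, the \emph{height}, to each vertex of a presentation.

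\begin{figure}[h]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.4pt},font=\small]
\draw (0,0)--(8.6,0) (1.3,0)--(1.3,-.8) (4,0)--(4,-.8);
\node[v,label=above:$-a$] at (0,0){};
\node[v,label=above:$-2$] at (1.3,0){};
\node[v,label=right:$-b$] at (1.3,-.8){};
\node[v,label=above:$-3$] at (4,0){};
\node[v,label=right:{$-(c+p+1)$}] at (4,-.8){};
\node[v,label=above:{$-(k+1)$}] at (6.7,0){};
\node[v,label=above:{$-(q+2)$}] at (8.6,0){};
\node[fill=white] at (2.65,0){$[2^p]$};
\node[fill=white] at (5.3,0){$[2^q]$};
\begin{scope}[yshift=-2cm]
\draw (0,0)--(8.6,0) (1.3,0)--(1.3,-.8) (5.3,0)--(5.3,-.8);
\node[v,label=above:$-2$] at (0,0){};
\node[v,label=above:$-2$] at (1.3,0){};
\node[v,label=right:$-3$] at (1.3,-.8){};
\node[v,label=above:$-3$] at (4,0){};
\node[v,label=above:$-2$] at (5.3,0){};
\node[v,label=right:$-2$] at (5.3,-.8){};
\node[v,label=above:$-2$] at (6.7,0){};
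\node[v,label=above:{$-(r+7)$}] at (8.6,0){};
\node[fill=white] at (2.65,0){$[2^{r-1}]$};
\end{scope}
\end{tikzpicture}
\caption{The graphs $H(a,b,c;p,q)$ (top) and $H'(r)$ (bottom), $p,q,r\ge0$. In $H'(0)$ the chain from the left node to the $-3$ vertex is a single node framed $-3$.}
\label{fig:H}
\end{figure}

\begin{theorem}\label{thm:rational}
Let $\Gamma$ be a rational graph with at least two nodes which admits a symplectic \QHD filling. Then either $\Gamma$ is one of the graphs $H(a,b,c;p,q)$, or $\Gamma$ has a presentation whose last vertex is a leaf of height one.
\end{theorem}

\begin{theorem}\label{thm:exist}
Every graph $H(a,b,c;p,q)$ admits a Stein \QHD filling. So does every graph $H'(r)$, and these realize the second alternative of Theorem~\ref{thm:rational}.
\end{theorem}

The family $H(2,3,6;p,q)$ is the one found in \cite{BPS}, where similar families were predicted. The possibility of an induction producing more nodes is also raised there. Theorem~\ref{thm:rational} excludes the most direct candidates (Remark~\ref{rmk:iterate}). We do not obtain a full classification: the other graphs of the second alternative, and the non-rational graphs outside Theorem~\ref{thm:main}, remain undecided.

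The proofs run as follows. We sharpen the classification of \cite{SSW} so that it describes the lattice embedding along with the graph. We then place $\Gamma$ in a blown-up fiber of a rational elliptic surface and replace it by the filling. The canonical class of the result is divisible by the height of the last vertex, which forces this height to be one. Next we locate an exceptional sphere closing up a chain of curves, as Bhupal--Stipsicz \cite{BS} do for star-shaped graphs. We compare its lifts with the signature of a cyclic cover, in the manner of Casson--Gordon \cite{CG}. The fillings come from torus fibrations with a multiple fiber. For other uses of elliptic surfaces in this subject see \cite{CU} and \cite[Section 6]{BPS}.

Section~\ref{sec:prelim} collects the background, and Section~\ref{sec:lattice} treats the lattice embeddings. Theorems~\ref{thm:main} and \ref{thm:rational} are proved in Section~\ref{sec:obstruct}, and Theorem~\ref{thm:exist} in Section~\ref{sec:examples}.

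\subsection{Notation}
A \emph{node} is a vertex of degree at least three. We write $[b_1,\dots,b_j]$ for a chain framed $-b_1,\dots,-b_j$, and $2^j$ for $j$ consecutive twos. The plumbing along $\Gamma$ is $P$, and $(Y,\xi)$ is its boundary with the canonical contact structure. A \emph{filling} of $\Gamma$ is a weak symplectic filling $W$ of $(Y,\xi)$ which is a rational homology disk. If it exists, $Y$ is a rational homology sphere, so $\Gamma$ is a tree of spheres and $W$ can be deformed to a strong filling. All framings are at most $-2$ in the three theorems, and we assume this throughout. Canonical classes are identified with their Poincar\'e duals.

\section{Preliminaries}\label{sec:prelim}
\subsection{The families $\ABC$ and elliptic surfaces}
For $k=3,2,1$ put $M=3,4,6$ respectively, so that $M(k+1)=12$ and $k=4\sin^2(\pi/M)$. Start from the star with center $o$ framed $-1$ and leaves framed $-a,-b,-c$. Repeatedly blow up the unique $-1$ vertex (a \emph{vertex blowup}) or an edge next to it (an \emph{edge blowup}). Finally change the framing of the last $-1$ vertex $v$ to $-(k+1)$. We call this a \emph{presentation} of the resulting graph, with \emph{last vertex} $v$. The graphs so obtained form the families $\ABC$.

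Fix a rational elliptic surface $\pi\colon S\to\mathbb{CP}^1$ whose fiber over $0$ has type IV, III or II respectively, and whose other fibers are irreducible. After one, two or three blowups this fiber becomes the star above. Further blowups of the graph are realized by blowing up points of the fiber.

Define the \emph{multiplicity} $\mu$ and the \emph{height} $h$ of a vertex as follows. The center has $(\mu,h)=(M,1)$, and a leaf framed $-c$ has $(M/c,0)$. A vertex blowup of $x$ creates a vertex with $(\mu(x),h(x)-1)$. An edge blowup creates a vertex whose pair $(\mu,h)$ is the sum of the pairs at the two ends. Let $F$ be the fiber class. Since $K_S=-F$, the blowup formula gives at every stage
\begin{equation}\label{eq:FK}
F=\sum_x\mu(x)\,x,\qquad -K=\sum_x(h(x)+1)\,x,
\end{equation}
where $x$ runs over the components of the fiber over $0$.

The \emph{standard surface} of a presentation is obtained by performing its blowups and then blowing up $k$ general points of $v$. Its fiber consists of $\Gamma$ and $k$ exceptional curves $G_1,\dots,G_k$.

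\begin{lemma}\label{lem:height}
If $v$ is a leaf or $h(v)\le0$, then $\Gamma$ has a node framed $-2$. If $h(v)\le 0$, then $\Gamma$ is not rational.
\end{lemma}
\begin{proof}
Append a vertex blowup of $v$ to the presentation. A maximal run of at least two consecutive vertex blowups starts at $o$ or at a vertex created by an edge blowup. That vertex is blown up only once, so it is a node of $\Gamma$ framed $-2$. Such a run exists if $v$ is a leaf.

Let $h(v)\le0$. The first vertex of negative height comes from a vertex blowup of some $t$ with $h(t)=0$. Until then every edge blowup creates a vertex of positive height, by induction. So $t$ also comes from a vertex blowup, and we have a run as above.

Let $A=\sum(h(x)+1)x$, summed over the vertices present when $t$ is created. At that stage $A^2+K\cdot A=0$ by \eqref{eq:FK}. Later blowups affect only $t$ among these vertices, and $t$ has coefficient one, so the equality persists in $\Gamma$. By Artin's criterion \cite{Ar}, $\Gamma$ is not rational.
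\end{proof}

\subsection{Symplectic tools}
Let $W$ be a filling of $\Gamma$, let $n=|\Gamma|$, and put $\Lambda=H_2(P\cup -W)/\text{torsion}$. We recall the embedding of \cite{SSW}. By Donaldson's theorem \cite{Do}, $\Lambda$ has an orthogonal basis $e_1,\dots,e_n$ with $e_j^2=-1$. The canonical spin$^c$ structures of $P$ and $W$ agree on $Y$, so $K_P$ extends to a characteristic vector $K\in\Lambda$. Computing Gompf's invariant \cite{Go} of $\xi$ from both sides gives $K^2=-n$. Hence we may assume $K=\sum e_j$.

Suppose that $\Gamma$ is realized by curves in a rational surface $Z$. Choose a K\"ahler form for which they meet orthogonally, by changing the potential near the double points. By \cite{GS,PSt} they have arbitrarily small neighborhoods $P$ with convex boundary $(Y,\xi)$. Thus
\[X=(Z\setminus P)\cup W\]
is a closed symplectic manifold with $b_1=0$ and $b^+=1$, and $H_2(X;\Q)=\Gamma^\perp\subset H_2(Z;\Q)$. Write $\bar z$ for the orthogonal projection of $z$ to $\Gamma^\perp$. Then $K_X=\bar K_Z$. We regard elements of $\Lambda$ as rational combinations of vertices.

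\begin{lemma}\label{lem:glue}
If $z\in H_2(Z)$ and $w\in\Lambda$ have the same product with each vertex of $\Gamma$, then $\bar z=z-w$ is an integral class of $X$.
\end{lemma}
\begin{proof}
The two classes have the same image in $H_2(P,Y)=\operatorname{Hom}(H_2(P),\Z)$. So their parts outside $P$ have homologous boundaries in $Y$, and glue to a cycle in $X$. This cycle pairs with $H_2(Z\setminus P)$ as $z$ does.
\end{proof}

Given a compatible almost complex structure $J$, call a class \emph{effective} if it is a sum, possibly empty, of classes of irreducible $J$-curves.

\begin{theorem}\label{thm:tools}
Let $(X,\omega)$ be a closed symplectic $4$-manifold.
\begin{enumerate}
\item If $b^+>1$, then $K$ is effective \cite{Ta}.
\item If $b^+=1$, $b_1=0$ and $E^2\ge K\cdot E$, then $E$ or $K-E$ is effective \cite{Ta,LL}.
\item If $K\cdot\omega<0$, then $X$ is $\mathbb{CP}^2$ or a ruled surface, possibly blown up \cite{Liu,OO}.
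\end{enumerate}
\end{theorem}

\section{Lattice embeddings}\label{sec:lattice}
In this section and the next, $\Gamma$ has at least two nodes and $W$ is a filling. By \cite{SSW}, $\Gamma$ has a presentation. It may have several, and we need one adapted to $\Lambda$.

\begin{proposition}\label{prop:lattice}
There is a presentation of $\Gamma$ with the following properties.
\begin{enumerate}
\item The vector $\mu(v)^{-1}\sum_{x\in\Gamma}\mu(x)x$ lies in $\Lambda$.
\item If a vertex blowup of $x$ creates $x'$, then some basis vector $e$ of $\Lambda$ satisfies $e\cdot x=1$, $e\cdot x'=-1$, and is orthogonal to the other vertices.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:f}
There are a set $U$ of one, two or three indices and a vertex $v$ such that $f=\sum_{j\in U}e_j$ satisfies $f\cdot v=|U|$ and is orthogonal to the other vertices.
\end{lemma}
\begin{proof}
The sum $s=\sum s_je_j$ of the vertices of any connected subgraph satisfies $s^2+K\cdot s=-2$, that is, $\sum s_j(s_j+1)=2$. So exactly one coordinate of $s$ is $1$ or $-2$, which we call \emph{special}, and the others are $0$ or $-1$. In particular, each vertex has the form $e_i-\sum_I e_j$ or $-2e_i-\sum_Ie_j$. In the first case we call $i$ the \emph{head} of the vertex. Distinct vertices have nonnegative product, hence distinct heads, and we identify a vertex with its head.

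Write $x\to j$ if $x$ has a negative coefficient at $e_j$. Every vertex points to some index. Nonnegativity of products also gives:
\begin{equation}\label{eq:link}
\text{if $x\ne x'$ both point to $j$, then $x\to x'$ or $x'\to x$.}
\end{equation}

Call a nonzero vector \emph{positive} if its products with all vertices are nonnegative. All entries of the inverse of the intersection matrix are negative, so two positive vectors have negative product. The vector $K$ is positive. So is $e_j$ if $j$ is not a head, and so is $\sum_{j\in U}e_j$ if $U$ is a directed cycle without chords. Three consequences follow.
\begin{itemize}
\item At most one index is not a head. If there is one, there are no directed cycles.
\item Any two directed cycles meet.
\item Some vertex points to each index $j$, since otherwise $-e_j$ would be positive.
\end{itemize}

Let $w(j)\ge1$ be minus the sum of the negative coefficients of the vertices at $e_j$. Call a head $j$ \emph{free} if $w(j)=1$. Now let $s$ be the sum of all vertices. Then $s_j=1-w(j)$ for a head and $s_j=-w(j)$ otherwise. So the special coordinate of $s$ is $-2$; denote its index by $*$. Let $\phi(x)$ count the free indices to which $x$ points. From $\deg x=x\cdot(s-x)$ we get
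\begin{equation}\label{eq:deg}
\deg x=w(x)+\phi(x)-\begin{cases}1&\text{if }x\to *,\\0&\text{otherwise}\end{cases}
\end{equation}
if $x$ has a head, and $\deg x\le2+\phi(x)$ if it has none.

Suppose that $U$ is a set of heads meeting every directed cycle, that $y\notin U$ is free, and that $z\to y$. Let $B_y$ be the set of indices reached from $y$ by directed paths avoiding $U$, ordered so that arrows go forward. We claim:
\begin{itemize}
\item[$(\dagger)$] If $x\in B_y$ and no earlier element of $B_y$ points into $U$, then every vertex pointing to $x$ is $z$ or an earlier element of $B_y$.
\end{itemize}
This is clear for $x=y$. Otherwise some earlier $x_1\in B_y$ points to $x$. If another vertex $x_2$ points to $x$, then by \eqref{eq:link} either $x_1\to x_2$, so that $x_2\in B_y$, or $x_2\to x_1$, and induction applies.

\smallskip
\emph{Case 1: some index, say $0$, is not a head.} If $w(0)=1$, then $f=e_0$ works. Otherwise $*=0$ and $w\le2$ everywhere. Since $\Gamma$ has a node, there is a free index $y$, say with $z\to y$. Apply $(\dagger)$ with $U=\emptyset$. We have $0\in B_y$, and the only vertex outside $B_y$ with a nonzero coordinate in $B_y$ is $z$. Hence $z$ and the vertices in $B_y$ span a connected subgraph. Its sum has coordinate $-2$ at the index $0$. The special coordinate of $z$ lies outside $B_y$, because $z\notin B_y$, $w(y)=1$ and $w\le 2$. So the sum has two special coordinates, a contradiction.

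\smallskip
\emph{Case 2: every index is a head.} Three vertices point to $*$, and $w\le2$ elsewhere. These three contain a directed cycle. Otherwise, by \eqref{eq:link}, we could label them so that the only arrows between them are $x_1\to x_2$, $x_1\to x_3$, $x_2\to x_3$, and then $x_1\cdot x_2<0$. Let $U$ be a shortest cycle among them, and let $z^+$ denote the successor of $z\in U$. If some vertex $v\notin U$ points to all of $U$, we are done, since $w\le2$ on $U$. Assume there is no such vertex.

Let $y\notin U$ be free, let $z\to y$, and let $x$ be the first element of $B_y$ pointing into $U$. There is $z_1\in U$ with $x\to z_1^+$ and $x\not\to z_1$. Then $z_1\to x$ by \eqref{eq:link}, so $z_1=z$ by $(\dagger)$. Thus $z\in U$, and $x$ is the unique vertex outside $U$ pointing to $z^+$. In particular $z^+$ is not free.

If $z$ points to another free $y'\notin U$, then the same $x$ lies in $B_{y'}$. Following a path from $y'$ to $x$ backwards, $(\dagger)$ gives $y'\in B_y$, which is impossible as only $z$ points to $y'$. Therefore $\phi\le1$ on $U$ and $\phi=0$ outside $U$. By \eqref{eq:deg}, the only possible node is $*$, a contradiction.
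\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
Replace $v$ by $v+f$. This raises its framing by $|U|$, and preserves the other products and the adjunction formula. The $n$ vertices now lie in $f^\perp$. So they span a connected semidefinite tree and satisfy a linear relation $\sum m_xx=0$ with all $m_x>0$.

We show that a tree of vectors with such a relation, satisfying adjunction, has a $-1$ vertex. If not, pairing the relation with $K$ shows that all vertices have the form $e_i-e_j$. Such a vector cannot have three pairwise orthogonal neighbors of the same form. So the tree is a chain of $-2$ vertices, which is definite, a contradiction.

Our tree therefore has exactly one $-1$ vertex, and it is a basis vector $e$. If its degree is at most two, blow it down by projecting the other vertices to $e^\perp$. The new tree again has exactly one $-1$ vertex, because two basis vectors cannot have product $1$. Continue until the $-1$ vertex $o$ is a node.

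Put $b_x=-x^2$. Pairing the relation with the vertices gives $m_o=\sum_{x\sim o}m_x$, and $b_xm_x\ge m_o$ for each neighbor $x$ of $o$, with equality only if $x$ is a leaf. Pairing it with $K$ gives
\[m_o=\sum_{x\ne o}(b_x-2)m_x\ge\sum_{x\sim o}(b_x-2)m_x\ge(\deg o-2)m_o.\]
So $o$ has three neighbors, all leaves, and $\sum_{x\sim o} 1/b_x=1$. We have reached one of the three stars.

The lattice spanned by this star has determinant $k$, as one sees by omitting a leaf of multiplicity one. Blowups preserve the determinant, and $f^\perp$ has determinant $|U|$. So $k/|U|$ is the square of an integer, which forces $|U|=k$. Reversing the blowdowns thus gives a presentation. Property (2) holds by construction, and the relation reads $\sum\mu(x)x=-\mu(v)f$ in terms of the original vertices, which is (1).
\end{proof}

\section{Obstructions from elliptic surfaces}\label{sec:obstruct}
Fix a presentation as in Proposition~\ref{prop:lattice}.

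\subsection{The height of the last vertex}
\begin{proposition}\label{prop:one}
If $h(v)>0$, then $h(v)=1$.
\end{proposition}
\begin{proof}
Form $X$ from the standard surface. It has $b_2(X)=10$. Put $G=\sum G_i$. By \eqref{eq:FK},
\[F=\mu(v)\bar G,\qquad K_X=-h(v)\bar G.\]
The class $G$ has the same products with the vertices as $-\mu(v)^{-1}\sum_\Gamma\mu(x)x\in\Lambda$, so $\bar G$ is integral by Lemma~\ref{lem:glue}. A general fiber is a symplectic torus in $X$, so $K_X\cdot\omega<0$. By Theorem~\ref{thm:tools}(3), $X$ contains an exceptional sphere $E$. Then $1=-K_X\cdot E=h(v)\,\bar G\cdot E$.
\end{proof}

The rest of the section is devoted to the following statement.

\begin{proposition}\label{prop:H}
If $h(v)=1$ and $v$ is not a leaf, then $\Gamma$ is one of the graphs $H(a,b,c;p,q)$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:rational}]
Suppose that $\Gamma$ has at least two nodes and a filling. Under the hypothesis of either theorem, $h(v)>0$ by Lemma~\ref{lem:height}. So $h(v)=1$, and either $v$ is a leaf or $\Gamma=H(a,b,c;p,q)$. This is Theorem~\ref{thm:rational}. In both cases $\Gamma$ has a node framed $-2$, which proves Theorem~\ref{thm:main} for graphs with at least two nodes.

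For the other graphs, the equivalence of \QHD fillings and smoothings is known. It is due to Lisca \cite{Li} for chains, and to Bhupal--Stipsicz \cite[Theorems 1.4 and 1.6]{BS} for star-shaped graphs which have three legs or central framing at most $-3$.
\end{proof}

\subsection{Other models of the graph}
Let $u$ be a vertex of height one at which the presentation makes a vertex blowup. Perform the blowups up to and including this one. Call the curve it creates $C$ and its exceptional class $\varepsilon_0$.

\begin{definition}
A \emph{model over $u$} is a surface $Z$ obtained by further blowups over $C$, together with a copy of $\Gamma$ in its fiber. The copy must consist of all curves created before $C$, in their original roles, and of some curves created after $C$.
\end{definition}

Let $N_Z\subset Z$ be the preimage of a small disk around $0$. Let $D\subset N_Z$ be a properly embedded holomorphic disk meeting the central fiber once, transversally, at a general point of $C$. Take $P$ small and put $N=(N_Z\setminus P)\cup W\subset X$. Since $H_1(Z\setminus N_Z;\Q)=0$, we can close up $D$ outside $N_Z$ to a rational class, also denoted by $D$. As $h(C)=0$, \eqref{eq:FK} gives
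\[K\cdot F=0,\qquad K\cdot D=-1,\qquad F\cdot D=\mu(u).\]

All multiplicities from $u$ onwards are divisible by $\mu(u)$, in the model as well as in the presentation. So the two sets of multiplicities of $\Gamma$ agree modulo $\mu(u)$. By Proposition~\ref{prop:lattice}(1), the part of $F_0=F/\mu(u)$ supported on $\Gamma$ lies in $\Lambda$. The remaining part is integral in $Z$. By Lemma~\ref{lem:glue}, $F_0$ is an integral class of $X$.

On any closed symplectic manifold containing $Z\setminus P$, we use a compatible $J$ which is the given complex structure on $Z\setminus P$ and is generic elsewhere. An irreducible $J$-curve $R$ has $R\cdot F\ge0$. If $R\cdot F=0$, then $R$ is a fiber or misses $Z\setminus N_Z$. Consequently
\begin{equation}\label{eq:pos}
R\cdot F=0\quad\Longrightarrow\quad R\cdot D\ge0.
\end{equation}

\begin{lemma}\label{lem:sphere}
Let $E\in H_2(X)$ satisfy $E^2=K\cdot E=-1$ and $E\cdot F=E\cdot D=0$. Suppose that $E$ pairs nonnegatively with each component of the central fiber disjoint from $\Gamma$. Then $E$ is represented by an embedded $J$-sphere in $N$.
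\end{lemma}
\begin{proof}
By \eqref{eq:pos}, $K-E$ is not effective, so $E$ is effective by Theorem~\ref{thm:tools}(2). All its components are orthogonal to $F$ and $D$. They therefore lie in a negative definite lattice, as $b^+=1$. Some component $R$ has $R\cdot E<0$. By hypothesis $R$ is not contained in $Z\setminus P$. Genericity then gives $R^2\ge-1$, with equality only for an embedded sphere. Definiteness forces $R^2=-1$ and $R=E$.
\end{proof}

The next proof uses the usual argument against fillings with disconnected boundary; compare \cite{Et}.

\begin{lemma}\label{lem:connected}
Every connected finite cover of $W$ has connected boundary.
\end{lemma}
\begin{proof}
Otherwise the image of $\pi_1(Y)$ lies in a proper subgroup of finite index. The corresponding cover has a boundary component mapping homeomorphically to $Y$, and at least one more. Close the first with $Z\setminus P$. Close the others with concave caps \cite{EH}, after a boundary connected sum with a Stein domain having $b^+>0$. The result has $b^+>1$, so $K$ is effective. This contradicts \eqref{eq:pos}.
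\end{proof}

\subsection{Cyclic covers}
Let $m>1$ divide $\mu(u)$. Taking an $m$th root of $\pi$ defines an unbranched cyclic cover of $N_Z\setminus P$. Its character sends the meridian of $x\in\Gamma$ to $\mu(x)$ modulo $m$. The kernel of $H_1(Y)\to H_1(W)$ consists of the classes with coefficients $w\cdot x$ at these meridians, for $w\in\Lambda$. The character vanishes on it by Proposition~\ref{prop:lattice}(1), and $H_1(Y)\to H_1(W)$ is onto by Lemma~\ref{lem:connected}. So the cover extends to a cover $\tilde N\to N$.

For an $m$th root of unity $t$, let $H_t$ be the $t$-eigenspace of a generator of the deck group on $H_2(\tilde N;\C)$, with its Hermitian intersection form. We write $b^0$ for the nullity of a form.

\begin{proposition}\label{prop:cover}
Suppose that $F$ is a rational combination of spheres in $N$. Then $\dim H_t=\chi(N)$ for $t\ne1$, and
\[\sum_{t\ne1}b^+(H_t)=2\lceil m/M\rceil-2,\qquad\sum_{t\ne1}(b^++b^0)(H_t)=2\lfloor m/M\rfloor.\]
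\end{proposition}
\begin{proof}
We first show that $b_1(\tilde N)=0$. A primitive class in $H^1(\tilde W;\Z)$ vanishing on the boundary would define a double cover contradicting Lemma~\ref{lem:connected}. Also $\pi_1(\partial N)$ surjects onto $\pi_1(N_Z\setminus P)$, since removing the rest of the central fiber leaves a collar of $\partial N$. Hence $H^1(\tilde N;\C)$ injects into $H^1(\partial\tilde N;\C)$.

Let $\alpha\ne0$ be an eigenvector in $H^1(\tilde N;\C)$. It is not invariant, since $b_1(N)=0$. So it restricts on a fiber of the torus bundle $\partial\tilde N$ to an eigenvector of the monodromy of $\partial N$. The eigenvalues $e^{\pm2\pi i/M}$ are not real, so $\alpha\cup\bar\alpha$ is nonzero on the fiber. But this class descends to $N$ and vanishes on spheres, a contradiction. Thus $b_1(\tilde N)=b_3(\tilde N)=0$. As the action is free, $\dim H_t=\chi(N)$ for $t\neq1$.

The form on $H_1=H_2(N;\C)$ is negative semidefinite with radical spanned by $F$, so $(\chi+\sigma)(N)=2$. A neighborhood $N_0$ of the Kodaira fiber in $S$ has the same boundary and also satisfies $\chi+\sigma=2$. Let $\tilde N_0$ be its $m$-fold cyclic cover branched along a smooth fiber. A cyclic cover branched along a torus of square zero multiplies $\chi$ and $\sigma$ by the degree \cite{Hi}. Applying this to $N\cup-N_0$ shows that $\tilde N$ and $\tilde N_0$ have the same $\chi+\sigma$. Both have $b_1=0$, so for both
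\[b^0=b_1(\partial\tilde N),\qquad 2b^+=\chi+\sigma-1-b_1(\partial\tilde N).\]
Thus they have the same $b^+$.

Now $\tilde N_0$ is the complement of the fiber at infinity in the elliptic surface
\[y^2=x^3+(s^m-1)^2,\quad y^2=x^3+(s^m-1)x\quad\text{or}\quad y^2=x^3+(s^m-1).\]
This surface has Euler number $12\lceil m/M\rceil$, hence $b^+=2\lceil m/M\rceil-1$. Removing a fiber lowers $b^+$ by one, which gives the first formula. The second follows because $b_1(\partial\tilde N)$ is $3$ if $M\mid m$ and $1$ otherwise, while $b^0(H_1)=1$.
\end{proof}

For a sphere or disk $A\subset N$ choose a lift $\tilde A$, and put $A_t=m^{-1/2}\sum_jt^{-j}g^j\tilde A$, where $g$ generates the deck group. An embedded sphere has $A_t^2=A^2$. A positive transverse intersection point of $A$ and $A'$ contributes to $A_t\cdot A'_t$ a power of $t$ whose exponent is independent of $t$.

The disk $D$ also gives a closed class. Let $\tilde N_Z$ be an equivariant resolution of the $m$-fold base change of $N_Z$. It is a neighborhood of a fiber, so its $t$-eigenspace is negative definite for $t\ne1$. Hence the relative class $D_t$ comes from an absolute class $\delta$, represented by $D_t$ plus a chain in $\partial\tilde N$. This cycle also lies in $\tilde N$. It defines a class $\delta\in H_t$ with the same square, which meets closed surfaces as $D_t$ does.

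\subsection{Proof of Proposition~\ref{prop:H}}
Since $\Gamma$ has at least two nodes, there are vertex blowups. Let the first be made at $u_1$ and the last at $u$, the latter creating $L$. Let $\ell$ be the number of blowups from the first of these to the last, inclusive.

The last vertex blowup is followed by $y\ge1$ edge blowups. So $h(v)=\alpha h(u)+\beta(h(u)-1)$ with integers $\alpha,\beta\ge1$, and $h(v)=1$ forces $h(u)=\alpha=1$. This means that all $y$ blowups are made next to $L$. Thus $u$ is framed $-3$ and carries the leg $[2^{y-1},k+1,y+1]$, which ends in $L$.

If $\ell=1$, then $u\ne o$, and in the same way $h(u)=1$ means that all earlier blowups are made next to one leaf of the star. Then $\Gamma=H(a,b,c;p,y-1)$. From now on we assume $\ell\ge2$ and derive a contradiction.

\smallskip
\emph{Step 1: a cycle of spheres.} Build a model over $u$ by blowing up double points between $u$ and $C$. First blow up $y$ times next to $C$; the last new curve is $v$. Then blow up $k$ times next to $v$, on the side of $C$; the last new curve is $L$. Then blow up $y$ times next to $L$, on the side of $C$. The leg is now followed by a $-1$ curve $\eta$ and by a chain $T$ ending in $C$, where
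\[T=[2^{y-1},3,2^{k-2},y+2]\quad(k\ge2),\qquad T=[2^{y-1},y+3]\quad(k=1).\]
There are $y+k$ components outside $\Gamma$, so $\chi(N)=y+k+1$.

Let $e$ be the basis vector with $e\cdot u=1$ and $e\cdot L=-1$. The class $\eta-\varepsilon_0$ has the same products with $\Gamma$ as $-e$. Hence
\[E=\eta-\varepsilon_0+e+F_0\]
is an integral class of $X$. It has $E^2=K\cdot E=-1$ and $E\cdot F=E\cdot D=0$. It meets each end of $T$ once (twice in total if $T=C$) and is orthogonal to the rest of $T$. By Lemma~\ref{lem:sphere} it is a $J$-sphere, disjoint from $D$.

After a small perturbation, $T\cup E$ is a cycle of spheres which blows down to a fiber of type $I_k$. A positive combination of these spheres has square zero and meets $D$, so it is a nonzero multiple of $F$. Thus Proposition~\ref{prop:cover} applies.

\smallskip
\emph{Step 2: the signature inequality.} Let $m\ge M$ divide $\mu(u_1)$, and let $t\ne1$. The $\ell$ blowups lie over a general point of $u_1$, near which the cover is trivial. Their exceptional classes give $\ell$ orthogonal vectors of square $-1$ in the $t$-eigenspace of $\tilde N_Z$. Each pairs with $\delta$ to a positive integer. Hence $\lambda=-\delta^2\ge\ell$.

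Choose the lifts of $T$, $E$ and $D$ so that every intersection point contributes $1$, except for one point of the cycle, which contributes $\zeta=t^i$. We get $\chi(N)$ vectors in $H_t$, one of which is $\delta$. Split off $y$ vectors of square $-1$, following the blowdown. They are orthogonal to $\delta$. What remains is a cycle of $k$ vectors with holonomy $\zeta$, the last coming from $C$, followed by $\delta$. The negative of their Gram matrix has leading principal minors
\[2,\ 3,\ \dots,\ k,\qquad|1-\zeta|^2,\qquad\lambda|1-\zeta|^2-k.\]
So $H_t$ contains a positive vector if $\zeta=1$. If $\zeta\ne1$, it contains a negative definite hyperplane, and it is negative definite when $\ell|1-\zeta|^2>k$.

Suppose that $m'=\gcd(i,m)>1$. Then all $m'-1$ nontrivial eigenspaces of the $m'$-fold cover contain positive vectors. This is impossible, as $2\lceil m'/M\rceil-2\le2(m'-1)/M$. So $\zeta$ runs through all nontrivial $m$th roots of unity.

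Put $r=\lfloor m/M\rfloor$. By Proposition~\ref{prop:cover}, at least $2r$ of these roots satisfy $\ell|1-\zeta|^2\le k$. Therefore
\begin{equation}\label{eq:sin}
\ell\sin^2(\pi r/m)\le\sin^2(\pi/M).
\end{equation}

If $M\mid\mu(u_1)$, then $m=M$ gives $\ell\le1$, a contradiction. Otherwise take $m=\mu(u_1)$, so that $m\le Mr+M-1$. If $r\ge2$, the left side of \eqref{eq:sin} is at least $2\sin^2(2\pi/(3M-1))$. For $M=3,4,6$ this is $1$, $0.58\ldots$, $0.26\ldots$, while the right side is $3/4$, $1/2$, $1/4$. So $r=1$.

The function $\mu-Mh$ is nonnegative on the star and additive under edge blowups. Hence $m<2M$ gives $h(u_1)=1$. The vertex created next has height zero, so $\ell\ge3$. Since
\[3\sin^2\tfrac\pi5>\tfrac34,\quad 3\sin^2\tfrac\pi7>\tfrac12,\quad 3\sin^2\tfrac\pi{10}>\tfrac14,\quad 4\sin^2\tfrac\pi{11}>\tfrac14,\]
only the case $M=6$, $m=11$, $\ell=3$ survives.

\smallskip
\emph{Step 3: the case $m=11$.} Here $k=1$. The vertex blowup of $u_1$ creates a leaf $L_1$, and one edge blowup then creates $u$. We build a model over $u_1$, with new $C$, $\varepsilon_0$, $D$ and $F_0=F/11$.

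Blow up three times the point where $C$ meets the rest of the fiber, with exceptional classes $\varepsilon_1,\varepsilon_2,\varepsilon_3$. This creates $u$, $L_1$ and a $-1$ curve $\eta$, and $C^2=-4$. Next make $y+1$ successive vertex blowups starting at $u$; the last creates $L$. Finally blow up a general point of $L$, and then $y-1$ times the intersection of $L$ with the newest curve. This creates $-2$ curves $A_1,\dots,A_{y-1}$ and a $-1$ curve $\eta'$. Let $D'$ be a disk transverse to the first of these $y$ curves. We have $\chi(N)=y+3$.

Let $e_1$ and $e$ be the basis vectors belonging to the vertex blowups of $u_1$ and $u$. By Lemma~\ref{lem:glue}, the classes
\[E=\eta-\varepsilon_0+e_1+F_0,\qquad E'=\eta'-\varepsilon_2-\varepsilon_0+e_1+e+F_0\]
are integral in $X$. They are orthogonal, and both satisfy the hypotheses of Lemma~\ref{lem:sphere}. Using $F_0\cdot D'=2$, $\varepsilon_0\cdot D'=1$ and $\varepsilon_2\cdot D'=0$, their only nonzero products with $C,A_j,D,D'$ are
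\[E\cdot C=2,\qquad E\cdot D'=1,\qquad E'\cdot A_{y-1}=E'\cdot D'=1.\]
For $y=1$ the last two are replaced by $E'\cdot D'=2$. Proposition~\ref{prop:cover} applies, because $C+2E$ is a nonzero multiple of $F$.

Let $\delta'$ be the closed class defined by $D'$. All vertices before $u_1$ have multiplicity prime to $11$. So every component of the central fiber of $\tilde N_Z$ is invariant, except for the lifts of the curves created after $u_1$. The exceptional classes of the latter thus give an orthogonal basis of each nontrivial eigenspace. The disk $D$ meets only $\varepsilon_0$, once. The disk $D'$ meets $y+4$ of these classes once each, including $\varepsilon_0$. Hence
\[\delta^2=\delta\cdot\delta'=-1,\qquad\delta'^2=-(y+4).\]

We drop the subscript $t$. Choose lifts so that $C\cdot\delta=\delta'\cdot E=1$ and $C\cdot E=t^j(1+t^i)$. We can also arrange that all intersections in the cycle $D',A_1,\dots,A_{y-1},E'$ contribute $1$, except that the last contributes $t^{i'}$. The $y+2$ vectors
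\[\delta,\quad E,\quad E',\quad E'+A_{y-1},\quad\dots,\quad E'+A_{y-1}+\dots+A_1\]
are orthogonal and have square $-1$. Their orthogonal complement in $H_t$ is therefore a line. Write $\langle i\rangle=t^i+t^{-i}$. The projections of $C$ and $\delta'$ to this line have squares $\langle i\rangle-1$ and $\langle i'\rangle-1$, and product $t^j+t^{i+j}-1$. Their Gram determinant vanishes:
\begin{equation}\label{eq:eleven}
(\langle i\rangle-1)(\langle i'\rangle-1)=3+\langle i\rangle-\langle j\rangle-\langle i+j\rangle.
\end{equation}
This also holds at $t=1$, so it is an identity in $\Z[t]/(t^{11}-1)$. We read exponents modulo $11$.

We have $i\ne0$, since otherwise all ten eigenspaces would contain positive vectors, whereas $b^+=2$. So the right side of \eqref{eq:eleven} has positive constant term, which gives $i'\ne0$. Its other positive coefficients can occur only at the exponents $\pm i$. The left side equals $1+\langle i+i'\rangle+\langle i-i'\rangle-\langle i\rangle-\langle i'\rangle$. Hence both $i+i'$ and $i-i'$ lie in $\{0,\pm i,\pm i'\}$. The first condition gives $i'/i\in\{-1,-2,-1/2\}=\{10,9,5\}$, and the second gives $i'/i\in\{1,2,6\}$. This contradiction completes the proof.\qed

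\begin{remark}\label{rmk:iterate}
If the last vertex is a leaf of height one, the final run of vertex blowups starts at a vertex of height at least two. That vertex is a node framed $-2$, and it is not the center. Now continue the pattern of $H(a,b,c;p,q)$ by adding further nodes framed $-3$. The only node framed $-2$ is then the only node adjacent to two leaves, so it is the center of every presentation. These graphs therefore have no filling.
\end{remark}

\section{Some graphs admitting a \QHD filling}\label{sec:examples}
\subsection{A criterion}
Consider some leaves of a blown-up fiber, all of height zero and multiplicity $m$. A disk transverse to such a leaf marks $m$ points on a nearby fiber. Going around $0$ gives a mapping class of the marked torus, the \emph{marked monodromy} of these leaves. We compose from right to left, and $T_\gamma$ is a right-handed Dehn twist.

\begin{definition}
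A \emph{good factorization} of the marked monodromy is an expression $T_{\gamma_0}\cdots T_{\gamma_k}\rho$ for it, up to conjugation. Here the $\gamma_i$ avoid the marked points and are essential in the torus, and $\rho$ generates a free action of $\Z/m$, so that it is a translation in suitable coordinates.
\end{definition}

Such a product is a translation near the marked points, so it frames the boundaries of the transverse disks.

\begin{lemma}\label{lem:frame}
This framing extends over the transverse disks.
\end{lemma}
\begin{proof}
Let $\Omega$ be a nowhere vanishing holomorphic $2$-form near the central fiber of $S$. By \eqref{eq:FK} it vanishes to order $m-1$ along our leaves, as does $d\pi$. So the fiberwise $1$-form $\Omega/d\pi$ gives a framing which extends over the disks.

Both framings come from trivializations of the vertical tangent bundle of the mapping torus which are standard on a fiber. For the factorization, use the homotopies from the derivatives of the twists to the identity which are supported near the $\gamma_i$. Such trivializations correspond to lifts of the monodromy to $\widetilde{SL}_2(\Z)=B_3$, and different lifts have different exponent sums. Both of our lifts have exponent sum $k+1$, since the Kodaira fiber deforms into $k+1$ nodal fibers.
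\end{proof}

\begin{lemma}\label{lem:criterion}
Suppose that $h(v)=1$ and that the marked monodromy of $G_1,\dots,G_k$ in the standard surface has a good factorization. Then $\Gamma$ has a Stein \QHD filling.
\end{lemma}
\begin{proof}
Let $m=\mu(v)$, and let $\Sigma$ be the torus with small disks around the $km$ marked points removed equivariantly. Removing neighborhoods of the transverse disks from a neighborhood of the central fiber leaves the plumbing $P$. So $\arg\pi$ defines a rational open book on $Y$ with page $\Sigma$. By Lemma~\ref{lem:frame} its monodromy is the given product.

This open book supports $\xi$. Indeed, $\pi^{1/m}$ has reduced zero set on a cyclic cover of the singularity which is unbranched away from the singular point. The adapted contact form constructed for it in \cite{CNP} can be taken invariant, and descends to $Y$.

The free quotient $(\Sigma\times D^2)/(\Z/m)$ is a Stein domain whose boundary is supported by the rational open book with monodromy $\rho$. The $\gamma_i$ are nonseparating, so they can be made Legendrian on pages. Attaching Weinstein handles along them adds the twists $T_{\gamma_i}$, as for ordinary open books. A rational open book supports a unique contact structure \cite{BEV}, so we obtain a Stein filling $W$ of $(Y,\xi)$. It has $\chi(W)=-k+(k+1)=1$, and $b_1(W)\le b_1(Y)=0$. Hence it is a rational homology disk.
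\end{proof}

\subsection{Cabling}
For marked points forming a row in a disk, let $U$ be the clockwise rotation by one place. Each point advances, and the last returns to the first place along the right-hand side of the row. Suppose that the row is part of an essential circle, and let $R$ slide the points by one place along this circle. Let $\gamma$ be a pushoff of the circle to the right, missing the disk. Then
\begin{equation}\label{eq:push}
T_\gamma U=T_{\gamma'}R,
\end{equation}
where $\gamma'$ is obtained by moving $\gamma$ across the first point. Indeed, $UR^{-1}$ pushes that point backwards around the circle, between $\gamma$ and $\gamma'$, and this push equals $T_\gamma^{-1}T_{\gamma'}$.

Let $G$ be a leaf with height zero, multiplicity $m$ and framing $-c$, whose neighbor has height one. Near $G$ use toric coordinates: $(z_1,z_2)$ at the double point, with $G=\{z_2=0\}$, and $(w,s)=(1/z_1,z_1^cz_2)$ elsewhere. Then $\pi=s^m$, and $w$ gives the framing of a transverse disk.

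Make $y$ edge blowups next to $G$, and blow up $j$ general points of the newest curve. This creates $j$ leaves of height zero and multiplicity $mn$, where $n=c+y$. Their transverse disks may be taken to be $z_2=\theta z_1^y$ with $\theta^j=1$, that is, $w^n=\theta/s$. So each old marked point is replaced by a regular $jn$-gon, which turns clockwise by $j$ places when $s$ goes around once. If $\varphi$ is a good factorization for $G$, then by Lemma~\ref{lem:frame} the new marked monodromy is
\begin{equation}\label{eq:cable}
\varphi U^j,
\end{equation}
where $U$ acts on one of the polygons.

\begin{lemma}\label{lem:cable}
Let $\rho$ generate a free action of $\Z/m$ with one marked orbit. Let $\gamma$ be an essential curve avoiding this orbit and disjoint from its other translates. After each marked point is replaced by $jn$ points, $\rho T_\gamma^jU^j$ is a product of $j$ twists along essential curves and a generator $\rho'$ of a free action of $\Z/mn$.

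If $j=1$ and $\beta$ is a $\rho$-invariant curve avoiding the marked points and meeting $\gamma$ once, then $\beta$ can be isotoped to be disjoint from its other $\rho'$-translates.
\end{lemma}
\begin{proof}
Choose coordinates $(x,z)\in\R/n\Z\times\R/m\Z$ with $\rho(x,z)=(x,z+1)$ and $\gamma=\{z=-1/2\}$. Spread the new points along the rows $\frac1j\Z\times\{i\}$, with $U$ acting on row $0$.

Choose a function $g$ on $\R/m\Z$ which is $1$ at $0$, vanishes at the other integers, and satisfies $\sum_{i=0}^{m-1}g(z+i)=1$. The slide of row $0$ is $R(x,z)=(x+g(z)/j,z)$. Since $T_\gamma$ and $U$ commute, \eqref{eq:push} gives $\rho T_\gamma^jU^j=\rho(T_{\gamma'}R)^j$. This is a product of $j$ twists and $\rho'=\rho R^j$. As $\rho'^m(x,z)=(x+1,z)$, the map $\rho'$ acts freely with order $mn$.

For the second claim we may assume $\beta=\{x=1/2\}$. There is a function $f$ on $\R/m\Z$ with $f(z+1)-f(z)=g(z)-1/m$ and $f(0)=1/(2m)$. Its values at the integers lie in $(0,1)$, so its graph $\{x=f(z)\}$ is isotopic to $\beta$ in the complement of the marked points. The map $\rho'$ shifts this graph by $1/m$ in the $x$-direction.
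\end{proof}

\begin{lemma}\label{lem:seed}
The marked monodromy of a leaf of the initial star is $T_\beta^k\rho T_\gamma$, with $\rho,\beta,\gamma$ as in Lemma~\ref{lem:cable}.
\end{lemma}
\begin{proof}
For a leaf of multiplicity $m=1$ this is the usual splitting of the Kodaira fiber into $I_k$ and $I_1$. In the other three cases, deform $\pi$ by terms of lower weight as follows, keeping the transverse disk fixed:
\[\begin{array}{c|c|c}
(k,m)&\pi&\text{disk}\\\hline
(1,2)&y^2-x^3-x^2&x=0\\
(1,3)&y^2+xy-x^3&y=0\\
(2,2)&y^2-(x^2+x)^2&x=0
\end{array}\]
The compactified fiber over $0$ has type $I_k$. The disk passes through one of its nodes, with contact orders $1$ and $m-1$ with the two branches. So the marked points of a nearby fiber lie on a vanishing circle, and the local monodromy is $T_\beta^k\rho$. Here $\beta$ is parallel to this circle and $\rho$ slides the points along it by one place.

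There is one further critical point, with negative critical value. Over the interval between the two critical values, its vanishing cycle $\gamma$ is the real oval in $\{x<0\}$. This oval never meets the disk, and it crosses the circle of marked points once. Taking the oval horizontal and the circle vertical gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}
To obtain the standard surface of $H(a,b,c;p,q)$, cable the leaf $-c$ with $(y,j)=(p+1,1)$, and then cable the new leaf with $(y,j)=(q+1,k)$. By \eqref{eq:cable} and Lemmas~\ref{lem:cable} and \ref{lem:seed}, the marked monodromy after the first step is
\[T_\beta^k\rho T_\gamma U=T_\beta^kT_{\gamma_0}\rho'.\]
This is a good factorization. It is conjugate to $T_{\gamma_0}\rho'T_\beta^k$, and $\beta$ is disjoint from its other $\rho'$-translates. So Lemma~\ref{lem:cable} applies again, with $\beta$ in the role of $\gamma$. After the second step we get
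\[T_{\gamma_0}\rho'T_\beta^kU^k=T_{\gamma_0}T_{\gamma_1}\cdots T_{\gamma_k}\rho''.\]
Lemma~\ref{lem:criterion} now gives the filling.

To obtain $H'(r)$, start from the star $(2,3,6)$ and blow up $r+1$ times next to the leaf $-6$. Then blow up the other edge at the $-1$ vertex, which creates a vertex of height two, and finish with a vertex blowup. The last vertex is a leaf of height one and odd multiplicity $m=2r+13$. In the toric coordinates above, the disk transverse to $G_1$ is $(z_1,z_2)=(\tau^2,\tau^{2r+1})$, that is, $(w,s)=(\tau^{-2},\tau^m)$. So its marked monodromy is $T_{\gamma_2}T_{\gamma_1}U^2$. Here $\gamma_1,\gamma_2$ are any two curves with intersection number one in the complement of the disk containing the $m$ points.

Let $\rho$ be the translation of $\R^2/\Z^2$ by $(1,1)/m$, and mark an orbit on the closed line $y=x+1/2$. In the unit square this line consists of two segments. Since $m$ is odd, we can take the marked points at
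\[x+y=\tfrac12+\tfrac{2i-1}{2m},\qquad i=1,\dots,m,\]
alternately on the two segments. Orthogonal projection to the diagonal identifies them with a single row.

Write $\rho$ as two translations by $(1,1)/(2m)$. Each advances the row by one place, while the last point leaves the square and returns as the first. It leaves once through the top and once through the right side. Thus $\rho=R_2R_1$, where $R_1$ and $R_2$ are slides along circles containing the row, one vertical and one horizontal in homology. Let $\gamma_1,\gamma_2$ be their pushoffs to the right. By \eqref{eq:push},
\[T_{\gamma_2}T_{\gamma_1}U^2=T_{\gamma_2'}R_2T_{\gamma_1'}R_1=T_{\gamma_2'}T_{R_2(\gamma_1')}\,\rho.\]
This is a good factorization, and Lemma~\ref{lem:criterion} applies.\qed

\begin{thebibliography}{99}
\bibitem{Ar} M. Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. 88 (1966).
\bibitem{BEV} K. Baker, J. Etnyre and J. Van Horn-Morris, \emph{Cabling, contact structures and mapping class monoids}, J. Differential Geom. 90 (2012).
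\bibitem{Be} M. Beke, \emph{Minimal rational graphs admitting a \QHD smoothing}, Pacific J. Math. 344 (2026), 1--25; arXiv:2504.06929.
\bibitem{BPSS} M. Beke, H. Park, D. Shin and A. Stipsicz, \emph{Normal complex surface singularities with rational homology disk smoothings}, arXiv:2610.20991.
\bibitem{BPS} M. Beke, O. Plamenevskaya and L. Starkston, \emph{An unexpected rational blowdown}, arXiv:2510.00115.
\bibitem{BS} M. Bhupal and A. Stipsicz, \emph{Weighted homogeneous singularities and rational homology disk smoothings}, Amer. J. Math. 133 (2011).
\bibitem{CU} M. Canedo and G. Urz\'ua, \emph{Rational homology disk degenerations of elliptic surfaces}, arXiv:2605.06668.
\bibitem{CG} A. Casson and C. Gordon, \emph{On slice knots in dimension three}, Proc. Sympos. Pure Math. 32, Part 2 (1978).
\bibitem{CNP} C. Caubel, A. N\'emethi and P. Popescu-Pampu, \emph{Milnor open books and Milnor fillable contact 3-manifolds}, Topology 45 (2006).
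\bibitem{Do} S. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and 4-manifold topology}, J. Differential Geom. 26 (1987).
\bibitem{Et} J. Etnyre, \emph{Planar open book decompositions and contact structures}, Int. Math. Res. Not. (2004).
\bibitem{EH} J. Etnyre and K. Honda, \emph{On symplectic cobordisms}, Math. Ann. 323 (2002).
\bibitem{GS} D. Gay and A. Stipsicz, \emph{Symplectic surgeries and normal surface singularities}, Algebr. Geom. Topol. 9 (2009).
\bibitem{Go} R. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. 148 (1998).
\bibitem{Hi} F. Hirzebruch, \emph{The signature of ramified coverings}, in: Global Analysis, Univ. Tokyo Press, 1969.
\bibitem{LL} T.-J. Li and A.-K. Liu, \emph{General wall crossing formula}, Math. Res. Lett. 2 (1995).
\bibitem{Li} P. Lisca, \emph{On symplectic fillings of lens spaces}, Trans. Amer. Math. Soc. 360 (2008).
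\bibitem{Liu} A.-K. Liu, \emph{Some new applications of general wall crossing formula, Gompf's conjecture and its applications}, Math. Res. Lett. 3 (1996).
\bibitem{OO} H. Ohta and K. Ono, \emph{Notes on symplectic 4-manifolds with $b_2^+=1$, II}, Internat. J. Math. 7 (1996).
\bibitem{PSh} H. Park and D. Shin, \emph{Positivity of Wahl defects and specialization of reflexive powers of the canonical sheaf}, arXiv:2610.21092.
\bibitem{PSt} H. Park and A. Stipsicz, \emph{Smoothings of singularities and symplectic surgery}, J. Symplectic Geom. 12 (2014).
\bibitem{PS} O. Plamenevskaya and L. Starkston, \emph{Unexpected Stein fillings, rational surface singularities and plane curve arrangements}, Geom. Topol. 27 (2023).
\bibitem{SSW} A. Stipsicz, Z. Szab\'o and J. Wahl, \emph{Rational blowdowns and smoothings of surface singularities}, J. Topol. 1 (2008).
\bibitem{Ta} C. Taubes, \emph{SW $\Rightarrow$ Gr: from the Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. 9 (1996).
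\end{thebibliography}
\end{document}
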